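\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xbar}{\overline{\mathcal{X}}}
\newcommand{\Xcol}{\mathcal{X}_{\rm col}}
\newcommand{\Khcol}{\mathit{Kh}_{\rm col}}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\parindent0em
\parskip0.4em

\title[The colored Khovanov stable homotopy type]{A short construction of the colored Khovanov stable homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lobb-Orson-Sch\"utz and Willis showed that the Lipshitz-Sarkar stable homotopy types of more and more twisted cables of a colored link $L_c$ converge to an invariant $\Xcol(L_c)$, whose cohomology is the colored Khovanov cohomology of $L_c$. We give a short proof for all links and all colors. Convergence is deduced from the skein exact sequence and the removal of a kink. No turnback is moved through a twist, and all that we need to know about the torus braid is that it is positive and uses every generator again and again.

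The same estimate identifies $\Xcol$ with any stable homotopy type built from the Cooper-Krushkal projectors. It also recovers Islambouli-Willis's result that other infinite positive braids give the same limit.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Categorification}
A \emph{coloring} $c$ of a framed link $L$ attaches a positive integer $c(k)$ to each component $k$, standing for the irreducible representation of $\mathfrak{sl}_2$ of that highest weight. The colored Jones polynomial of $L_c$ is the Kauffman bracket of the $c$-cable of $L$ with a Jones-Wenzl projector inserted on each component. Khovanov cohomology \cite{kh} categorifies the bracket, so a categorification of the projector yields a colored Khovanov cohomology.

Cooper and Krushkal \cite{CK} characterized a categorified projector by axioms and constructed it recursively. Rozansky \cite{Roz} obtained it as a limit of the complexes of torus braids. The first sign of such a limit was Sto\v{s}i\'c's stabilization theorem for torus knots \cite{Sto}.

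\subsection{Spacification}
Lipshitz and Sarkar \cite{LS} realized Khovanov cohomology as the cohomology of a stable homotopy type $\X(L)=\bigvee_j\X^j(L)$. Lobb, Orson and Sch\"utz \cite{LOS} call such a refinement a \emph{spacification}, and their main theorem is that colored Khovanov cohomology has one too. This was proved independently by Willis \cite{W2}, who had earlier treated the unknot \cite{W1}. One puts $r$ full twists in place of each projector and shows that, in each quantum degree, the stable homotopy type is eventually independent of $r$. Stoffregen and Willis \cite{SW} have since lifted the projector itself to spectra.

The substance of the theorem is an estimate: a turnback placed next to many twists forces the cohomology into high quantum degree. In \cite{LOS} the estimate is imported from \cite[Theorem 4.4]{Roz}. The most direct proof known to us is that of Willis \cite{W2}. He pulls the turnback through the full twists by an isotopy, arriving at a torus braid on two fewer strands, and finds the grading shift by counting the Reidemeister moves involved. Islambouli and Willis \cite{IW} extended the result to other positive braids by locating a torus braid among the crossings, resolving the remaining crossings, and again pulling turnbacks through.

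\subsection{Results}
We shall reprove the theorem (Theorem \ref{thm:main}), together with its comparison to the Cooper-Krushkal construction (Theorem \ref{thm:equiv}), leaving the turnback where it is. Consider a crossingless tangle with a turnback, followed by a positive braid, and look at the first crossing. If this crossing meets both ends of the turnback then it is a kink, and removing it gains two quantum degrees. Otherwise its $1$-resolution gains one quantum degree and again has a turnback, while its $0$-resolution leaves the turnback in place. So we gain at least one degree by the time every generator has occurred.

This argument, made precise in Proposition \ref{prop:key}, takes the place of Rozansky's theorem in \cite{LOS}, of the isotopy and the count of moves in \cite{W2}, and of the further analysis in \cite{IW}. It involves no orientations and no braid relations. The second and third Reidemeister moves enter the paper only through the invariance of $\X(L)$.

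The individual steps are not new. The reduction of convergence to a vanishing statement for $1$-resolutions follows \cite{Sto,W1,W2}. The distinction between crossings which form a kink and those which do not is used by Rozansky \cite[\S 4.1]{Roz} to constrain the shape of the complex of a braid. Similar cancellations underlie the spanning tree model \cite{ChK,Weh}, Bar-Natan's scanning algorithm \cite{BNfast}, and recent simplifications of torus braid complexes \cite{CGLS,Kel}. Our contribution is the observation that this distinction is by itself enough to force convergence.

\subsection{Plan of the paper}
In Section \ref{sec:construction} we fix conventions, prove the estimate, and construct $\Xcol$. The proof of the main theorem is complete at the end of Subsection \ref{subsec:roz}, and the rest of that section concerns the Cooper-Krushkal projectors. In Section \ref{sec:examples} we apply the estimate to particular braids.

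\section{A colored stable homotopy type from positive braids}
\label{sec:construction}

\subsection{Gradings and conventions}
Let $E$ be an unoriented link diagram. We write $C(E)$ for its Khovanov complex over $\Z$ with no overall shift. A generator is a resolution of $E$ with each circle labelled $v_+$ or $v_-$. Its cohomological degree $i$ is the number of $1$-resolved crossings, and its quantum degree is $j=i+\#v_+-\#v_-$. The symbols $h$ and $q$ raise these two degrees by one. Put
\[ \mu(E)=\inf\{\, j : H^{*,j}(C(E))\neq 0 \,\}. \]
We need three standard properties of this number.

If $E_0$ and $E_1$ are the two resolutions of a crossing of $E$, then the projection $C(E)\to C(E_0)$ has kernel $hq\,C(E_1)$. Hence
\begin{equation}\label{eq:skein}
\mu(E)\geq\min\{\mu(E_0),\ \mu(E_1)+1\}.
\end{equation}

If the all-$0$ resolution of $E$ has $d$ circles, then a resolution of cohomological degree $i$ has at most $d+i$ circles. Hence
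\begin{equation}\label{eq:floor}
\mu(E)\geq -d.
\end{equation}

Finally, suppose that $E$ is obtained from $E'$ by adding a kink whose $1$-resolution splits off a small circle. The generators in which this circle is present and labelled $v_+$ span a subcomplex $hq^2C(E')$, and the quotient is the cone of an isomorphism. Hence
\begin{equation}\label{eq:kink}
\mu(E)=\mu(E')+2.
\end{equation}

We use the uncolored stable homotopy type in the following form. Part (a) is the skein cofibration, for which see \cite[Lemma 3.32 and Theorem 2]{LS}.

\begin{theorem}[Lipshitz-Sarkar \cite{LS}]\label{thm:LS}
For each link diagram $E$ and integer $j$ there is a finite CW spectrum $X^j(E)$, with reduced cellular cochain complex $C^{*,j}(E)$, such that the following hold.
\begin{itemize}
\item[(a)] For each crossing, the projection $C^{*,j}(E)\to C^{*,j}(E_0)$ is induced by a map $X^j(E_0)\to X^j(E)$.
\item[(b)] If $E$ represents an oriented link $L$ and has $n_+$ positive and $n_-$ negative crossings, then the stable homotopy type of
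\[ \X^j(L)=\Sigma^{-n_-}X^{j-n_++2n_-}(E) \]
depends only on $L$ and $j$.
\end{itemize}
\end{theorem}

We also use Whitehead's theorem: a map of finite CW spectra which induces an isomorphism on integral cohomology is a stable homotopy equivalence.

\subsection{Turnbacks and positive braids}
We draw $(n,n)$-tangles from left to right. The positive braid generator $\sigma_\ell$ has the identity tangle $1$ as its $0$-resolution and the Temperley-Lieb generator $e_\ell$ as its $1$-resolution. A \emph{word} always means a word in $\sigma_1,\ldots,\sigma_{n-1}$ without inverses.

\begin{definition}
A word is \emph{complete} if it contains every generator, and \emph{$m$-complete} if it is a product of $m$ complete words. Every word counts as $0$-complete.
\end{definition}

Adding letters at either end of a word preserves $m$-completeness. When $n=1$ the empty word is $m$-complete for all $m$.

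A \emph{circleless smoothing} is an $(n,n)$-tangle diagram $\lambda$ with no crossings and no closed components. It has a \emph{turnback at $\ell$} if one of its arcs joins the right-hand endpoints $\ell$ and $\ell+1$. Every $\lambda\neq 1$ has a turnback, namely an innermost arc among those with both ends on the right. For each $\ell$ there are two possibilities.
\begin{itemize}
\item If $\lambda$ has a turnback at $\ell$, then $\lambda\sigma_\ell$ is $\lambda$ with a kink of the kind in \eqref{eq:kink}.
\item If not, then $\lambda e_\ell$ is again circleless, and it is not the identity.
\end{itemize}

A \emph{boxed diagram} $T$ is a tangle diagram in the complement of $s\geq0$ disjoint boxes in the plane, where the $k$th box has $n_k$ endpoints on its left side and $n_k$ on its right. Filling the boxes with tangles $\beta=(\beta_1,\ldots,\beta_s)$ gives a link diagram $T[\beta]$. Let $N=N(T)$ be the largest number of circles in the all-$0$ resolution of $T[\lambda_1,\ldots,\lambda_s]$, as the $\lambda_k$ range over the finitely many circleless smoothings.

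\begin{proposition}\label{prop:key}
Let $\lambda_1,\ldots,\lambda_s$ be circleless smoothings and let $w_1,\ldots,w_s$ be words. Suppose that, for some $k$, we have $\lambda_k\neq1$ and $w_k$ is $m$-complete. Then
\[ \mu\bigl(T[\lambda_1w_1,\ldots,\lambda_sw_s]\bigr)\geq m-N. \]
\end{proposition}

\begin{proof}
Keep the contents of the other boxes fixed, and write $\mu(\beta)$ for the value of $\mu$ when the $k$th box contains $\beta$. For a word $v$ put
\[ f(v)=\min_{\lambda\neq1}\mu(\lambda v), \]
where $\lambda$ ranges over circleless smoothings. The all-$0$ resolution of any word is the identity, so $f(v)\geq-N$ by \eqref{eq:floor}. It therefore suffices to show that $f(uw)\geq f(w)+1$ whenever $u$ is complete.

For $\lambda\neq1$, the two possibilities above combine with \eqref{eq:kink} and \eqref{eq:skein} to give
\begin{equation}\label{eq:step}
\mu(\lambda\sigma_\ell v)\geq
\begin{cases}
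f(v)+2 & \text{if $\lambda$ has a turnback at $\ell$,}\\
\min\{\mu(\lambda v),\ f(v)+1\} & \text{otherwise.}
\end{cases}
\end{equation}
In particular $f(\sigma_\ell v)\geq f(v)$, and so $f(v)\geq f(w)$ for every word $v$ ending in $w$.

Now fix $\lambda\neq 1$. It has a turnback at some $p$, and since $u$ is complete we may write $u=u'\sigma_pu''$. By the first case of \eqref{eq:step}, the inequality
\[ \mu(\lambda v)\geq f(w)+1 \]
holds for $v=\sigma_pu''w$. In either case of \eqref{eq:step}, it persists when a letter is added to the front of $v$. Adding the letters of $u'$ one by one, we obtain it for $v=uw$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $w=(w_1,\ldots,w_s)$ consist of $m$-complete words and let $u=(u_1,\ldots,u_s)$ consist of arbitrary words. For $j\leq m-N$ the maps
\[ X^j(T[w])\longrightarrow X^j(T[uw]) \quad\text{and}\quad X^j(T[w])\longrightarrow X^j(T[wu]), \]
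given by $0$-resolving the crossings of $u$, are stable homotopy equivalences.
\end{lemma}

\begin{proof}
For the first map it is enough to add a single letter $\sigma_\ell$ to the front of a single $w_k$. The map then induces a surjection of cochain complexes whose kernel is the quantum degree $j$ part of
\[ hq\,C\bigl(T[w_1,\ldots,e_\ell w_k,\ldots,w_s]\bigr). \]
This is acyclic by Proposition \ref{prop:key}, since $j-1<m-N$, and Whitehead's theorem applies.

For the second map, view each box after a half turn of the page. This reverses the words and renames $\sigma_\ell$ as $\sigma_{n_k-\ell}$, which affects neither $m$-completeness nor $N$.
\end{proof}

\subsection{Rozansky spacification}
\label{subsec:roz}
Let $D_c$ be a diagram of a colored link $L_c$ with the blackboard framing, and choose a basepoint on each component. Let $T$ be the blackboard $c$-cable of $D_c$ with a box at each basepoint, and let $x$ be the number of crossings of $T$. Write $\tau_n=\sigma_1\cdots\sigma_{n-1}$, so that $\tau_n^n$ is the full twist. Let $D^r_c$ be the result of filling the box on each component $k$ with $\tau_{c(k)}^{rc(k)}$.

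The normalization of \cite{LOS} assigns to $D_c^r$ the complex $(hq)^{-x/2}C(D^r_c)$, and hence the spectra
\[ \Xbar^j(D^r_c)=\Sigma^{-x/2}X^{j+x/2}(D^r_c), \qquad j\in\Z+x/2. \]
When $x$ is odd, the half-integer suspension is a formal shift of grading. Taking the $0$-resolution of the first full twist in every box gives maps
\[ g_r:\Xbar^j(D^r_c)\longrightarrow\Xbar^j(D^{r+1}_c). \]

\begin{definition}
The \emph{colored Khovanov cohomology} $\Khcol^{i,j}(D_c)$ is the inverse limit of the groups $H^{i,j}((hq)^{-x/2}C(D^r_c))$ under the projections induced by the $g_r$. The \emph{colored stable homotopy type} $\Xcol^j(D_c)$ is the homotopy colimit of the $g_r$.
\end{definition}

\begin{theorem}[Lobb-Orson-Sch\"utz \cite{LOS}, Willis \cite{W2}]\label{thm:main}
The map $g_r$ is a stable homotopy equivalence whenever $2r\geq j+x/2+N(T)$. For all such $r$ we have
\[ \Xcol^j(D_c)\simeq\Xbar^j(D^r_c) \quad\text{and}\quad \widetilde H^i\bigl(\Xcol^j(D_c)\bigr)\cong\Khcol^{i,j}(D_c). \]
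The stable homotopy type of $\Xcol^j(D_c)$ depends only on $j$ and the unoriented framed colored link $L_c$.
\end{theorem}

\begin{proof}
The word $\tau_n$ is complete, so $\tau_n^{rn}$ is $2r$-complete for every $n$ (vacuously when $n=1$). The first claim is therefore a case of Lemma \ref{lem:stable}. It follows that both limits are attained at the $r$th term, which gives the second claim.

For invariance, orient $L$ and give the cable the parallel orientation. Then $D^r_c$ represents the oriented link $L^r$ formed by raising each framing by $r$ and taking $c(k)$ parallel copies of each component $k$. The boxes contain $rt$ crossings, all positive, and the crossings outside the boxes have writhe $\omega$, where
\[ t=\sum_k c(k)(c(k)-1), \qquad \omega=\sum_{k,k'}c(k)c(k')\lk(k,k'). \]
The second sum is over ordered pairs, and $\lk(k,k)$ means the framing of $k$ in $L$. Thus $D_c^r$ has $n_-=(x-\omega)/2$ and $n_+=(x+\omega)/2+rt$, and Theorem \ref{thm:LS}(b) gives
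\[ \Xbar^j(D^r_c)\simeq\Sigma^{-\omega/2}\X^{j+3\omega/2+rt}(L^r). \]
The right-hand side does not depend on the diagram or the basepoints, and the left-hand side does not depend on the orientation. Given two based diagrams of $L_c$, we conclude by taking $r$ large enough for both.
\end{proof}

\subsection{Cooper-Krushkal spacification}
We recall from \cite[Definition 3.1]{CK} the notion of a \emph{universal projector} $P_n$. It is a complex $P^0_n\to P^1_n\to\cdots$ in Bar-Natan's category of $(n,n)$-tangle smoothings \cite{BNcob}, which we write with circles removed, and it has the following properties.
\begin{itemize}
\item $P_n^0$ is the identity smoothing, and for $a>0$ the term $P^a_n$ is a finite sum of objects $q^b\lambda$ with $b\geq0$ and $\lambda\neq1$.
\item The complexes $P_ne_\ell$ and $e_\ell P_n$ are contractible for every $\ell$.
\end{itemize}

Fix such projectors. For a boxed diagram $S$, let $C(S[P])$ be the complex of abelian groups obtained by tensoring a projector into each box and applying Khovanov's TQFT. With $T$ as in Subsection \ref{subsec:roz}, the Cooper-Krushkal complex of $D_c$ is $(hq)^{-x/2}C(T[P])$.

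Call $S'$ a \emph{reduction} of $S$ if it arises from $S$ by $0$-resolving one crossing or by filling one box with the identity. In both cases $C(S'[P])$ is a quotient of $C(S[P])$ spanned by standard generators.

\begin{definition}\label{defn:CK}
A \emph{Cooper-Krushkal spacification} assigns to each boxed diagram $S$ and integer $j$ a finite CW spectrum $Y^j(S)$, with reduced cellular cochain complex $C^{*,j}(S[P])$, subject to two conditions.
\begin{itemize}
\item[(i)] For each reduction $S'$ of $S$, the cells corresponding to generators of $C^{*,j}(S'[P])$ form a subcomplex of $Y^j(S)$ which is stably homotopy equivalent to $Y^j(S')$.
\item[(ii)] If $S$ has no boxes then $Y^j(S)\simeq X^j(S)$.
\end{itemize}
We allow the sizes of the boxes to be restricted to a given set of colors.
\end{definition}

\begin{remark}
Up to an overall shift, this is what one gets by realizing a Cooper-Krushkal framed flow category in the sense of \cite[\S 2.3]{LOS}. Condition (i) records the downward closed subcategories required there, and (ii) is a normalization used implicitly in \cite[\S 2.4]{LOS}. An example for the colors $1$ and $2$ is constructed in \cite[\S 3]{LOS}, and we do not revisit that construction.
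\end{remark}

\subsection{The equivalence}
As in \cite[\S 2.4]{LOS}, we compare the two theories through a diagram containing both projectors and twists. The estimate needed is once again Proposition \ref{prop:key}.

\begin{theorem}[compare \cite{CK,LOS}]\label{thm:equiv}
Let $D_c$, $T$ and $x$ be as in Subsection \ref{subsec:roz}. The cohomology of the Cooper-Krushkal complex of $D_c$ is isomorphic to $\Khcol(D_c)$. Moreover, any Cooper-Krushkal spacification $Y$ defined for the colors of $D_c$ satisfies
\[ \Sigma^{-x/2}Y^{j+x/2}(T)\simeq\Xcol^j(D_c). \]
\end{theorem}

\begin{proof}
Put $J=j+x/2$, choose $r$ with $J<2r-N(T)$, and let $w_k=\tau_{c(k)}^{rc(k)}$. Form a boxed diagram $S$ from $T$ by inserting $w_k$ just to the right of the $k$th box, for every $k$. We shall pass from $S$ to $T$, and from $S$ to $D^r_c$, by reductions whose kernels are acyclic in quantum degree $J$.

To reach $T$, we $0$-resolve the letters of each $w_k$ from left to right. Each kernel has a tensor factor $P_{c(k)}e_\ell$ and is therefore contractible.

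To reach $D^r_c$, we fill the boxes of $S$ with the identity one at a time. Let $K$ be the degree $J$ part of the kernel when the $k$th box is filled. Let $K_a\subset K$ be the subcomplex in which the projectors contribute at least $a$ to the cohomological degree, so that $K=K_1$. Then $K_a/K_{a+1}$ is the degree $J$ part of a sum of complexes
\[ h^aq^b\,C\bigl(T[\lambda_1w_1,\ldots,\lambda_sw_s]\bigr) \qquad\text{with $b\geq0$ and $\lambda_k\neq1$,} \]
and so it is acyclic by Proposition \ref{prop:key}. Hence $H^i(K)\cong H^i(K_a)$ for all $a\geq 1$. The latter group vanishes once $a>i$, so $K$ is acyclic.

It follows that $C^{*,J}(T[P])$ and $C^{*,J}(D^r_c)$ have isomorphic cohomology. Given $Y$, we apply Definition \ref{defn:CK} and Whitehead's theorem at each reduction to get
\[ Y^J(T)\simeq Y^J(S)\simeq Y^J(D^r_c)\simeq X^J(D^r_c). \]
Both claims now follow from Theorem \ref{thm:main}.
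\end{proof}

\begin{remark}
Convergence and the comparison above hold for any boxed diagram $T$, and so for instance for spin networks, as in \cite{LOS,W2}. We used that $T$ is a cable only to prove invariance.
\end{remark}

\section{Examples}
\label{sec:examples}

\subsection{The $2$-colored unknot}
On two strands the only circleless smoothing other than the identity is $e_1$, and every crossing of $e_1\sigma_1^m$ can be removed as a kink. Let $T$ be the braid closure of a single box. The kernel of $C(T[\sigma_1^{m+1}])\to C(T[\sigma_1^m])$ then has the cohomology of one circle shifted by $hq(hq^2)^m$, namely a copy of $\Z$ in each of the bidegrees $(m+1,2m)$ and $(m+1,2m+2)$. So the map $X^j(T[\sigma_1^m])\to X^j(T[\sigma_1^{m+1}])$ is a stable homotopy equivalence exactly when $j\notin\{2m,2m+2\}$.

\subsection{Torus braids}
Proposition \ref{prop:key} gains $n$ quantum degrees for each full twist on $n$ strands, while the estimate of Rozansky used in \cite{LOS} gains $2n$. The rate plays no part in the construction of $\Xcol$, but we can recover it by recording the position of the turnback.

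\begin{proposition}
In the situation of Proposition \ref{prop:key}, put $n=n_k$ and suppose that $w_k$ ends in $\tau_n^m$. Then
\[ \mu\bigl(T[\lambda_1w_1,\ldots,\lambda_sw_s]\bigr)\geq 2m-N-n+2. \]
\end{proposition}

\begin{proof}
We keep the notation of the earlier proof. Let $F_p(v)$ be the minimum of $\mu(\lambda v)+p$ over circleless smoothings $\lambda$ with a turnback at $p$. For such $\lambda$, the tangle $\lambda e_\ell$ has a turnback at $\ell$, and it retains the one at $p$ if $|\ell-p|\geq2$. So \eqref{eq:skein} and \eqref{eq:kink} give
\[
F_p(\sigma_\ell v)\geq
\begin{cases}
F_p(v)+2 & \text{if } p=\ell,\\
\min\{F_p(v),\ F_\ell(v)+2\} & \text{if } p=\ell+1,\\
\min\{F_p(v),\ F_\ell(v)\} & \text{if } p=\ell-1,\\
F_p(v) & \text{otherwise.}
\end{cases}
\]
Suppose that $F_p(v)\geq b$ for all $p$. By descending induction on $\ell$, the number $F_p(\sigma_\ell\cdots\sigma_{n-1}v)$ is at least $b+2$ for $p\geq\ell$ and at least $b$ for $p<\ell$. Thus $F_p(\tau_nv)\geq b+2$ for all $p$. For the empty word we may take $b=1-N$, and so $F_p(\tau_n^m)\geq 2m+1-N$. Since $p\leq n-1$, we conclude that $f(w_k)\geq f(\tau_n^m)\geq 2m-N-n+2$.
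\end{proof}

\subsection{Other infinite braids}
Let $v$ and $w$ be any two ways of filling the boxes of $T$ with $m$-complete words. For $j\leq m-N$, the two maps of Lemma \ref{lem:stable} give
\[ X^j(T[v])\simeq X^j(T[vw])\simeq X^j(T[w]). \]
If every generator occurs infinitely often in an infinite positive word, then for each $m$ all of its sufficiently long initial segments are $m$-complete. Any such words may therefore replace the infinite twists in the definition of $\Xcol$ without changing the result. This is the theorem of Islambouli and Willis on stable homotopy types of infinite braids \cite[Theorem 1.3]{IW}.

\begin{thebibliography}{99}

\bibitem{BNcob}
D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005), 1443--1499.

\bibitem{BNfast}
D.~Bar-Natan, \emph{Fast Khovanov homology computations}, J. Knot Theory Ramifications \textbf{16} (2007), 243--255.

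\bibitem{CGLS}
C.~Caprau, N.~Gonz\'alez, C.~R.~S. Lee, and R.~Sazdanovi\'c, \emph{A whittled complex for the Khovanov homology of torus links}, arXiv:2601.09079.

\bibitem{ChK}
A.~Champanerkar and I.~Kofman, \emph{Spanning trees and Khovanov homology}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2157--2167.

\bibitem{CK}
B.~Cooper and V.~Krushkal, \emph{Categorification of the Jones-Wenzl projectors}, Quantum Topol. \textbf{3} (2012), 139--180.

\bibitem{IW}
G.~Islambouli and M.~Willis, \emph{The Khovanov homology of infinite braids}, arXiv:1610.04582.

\bibitem{Kel}
T.~Kelom\"aki, \emph{Morse matchings and Khovanov homology of 4-strand torus links}, arXiv:2507.15060.

\bibitem{kh}
M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

\bibitem{LS}
R.~Lipshitz and S.~Sarkar, \emph{A Khovanov stable homotopy type}, J. Amer. Math. Soc. \textbf{27} (2014), 983--1042.

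\bibitem{LOS}
A.~Lobb, P.~Orson, and D.~Sch\"utz, \emph{A Khovanov stable homotopy type for colored links}, Algebr. Geom. Topol. \textbf{17} (2017), 1261--1281. arXiv:1602.01386.

\bibitem{Roz}
L.~Rozansky, \emph{An infinite torus braid yields a categorified Jones-Wenzl projector}, Fund. Math. \textbf{225} (2014), 305--326. arXiv:1005.3266.

\bibitem{SW}
M.~Stoffregen and M.~Willis, \emph{Jones-Wenzl projectors and the Khovanov homotopy of the infinite twist}, arXiv:2402.10332.

\bibitem{Sto}
M.~Sto\v{s}i\'c, \emph{Homological thickness and stability of torus knots}, Algebr. Geom. Topol. \textbf{7} (2007), 261--284.

\bibitem{Weh}
S.~Wehrli, \emph{A spanning tree model for Khovanov homology}, arXiv:math/0409328.

\bibitem{W1}
M.~Willis, \emph{Stabilization of the Khovanov homotopy type of torus links}, arXiv:1511.02742.

\bibitem{W2}
M.~Willis, \emph{A colored Khovanov homotopy type and its tail for B-adequate links}, arXiv:1602.03856.

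\end{thebibliography}
\end{document}
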